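\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremS}{Theorem}[section]
\newtheorem{lemmaS}[theoremS]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleS}[theoremS]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\SV}{\mathsf{SV}}
\DeclareMathOperator{\Spec}{Spec}
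\DeclareMathOperator{\BrSpec}{BrSpec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\qf}{qf}

\title[An Ax--Kochen--Ershov Principle for Real Closed SV-Rings]{An Ax--Kochen--Ershov Principle for Real Closed SV-Rings of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first-order theory of a real closed SV-ring $A$ of finite rank is shown to be determined by that of a distributive lattice $L(A)$, the lattice of closed constructible subsets of the branching spectrum of $A$. Two such rings are elementarily equivalent exactly when their lattices are, the same holds for elementary embeddings, and the reduction of the ring to the lattice is effective; no restriction is placed on the maximal spectrum. Every real closed ring of infinite rank is shown to be undecidable, so a real closed SV-ring is decidable if and only if it has finite rank and a decidable lattice. For every SV-space $X$, and in particular for every $F$-space, the theory of the ring $C(X)$ is thereby reduced to that of the lattice of zero sets of $X$; as an application, $L^\infty[0,1]$ and all other commutative von Neumann algebras are decidable as rings. The main tool is a theorem lifting spectral maps to ring homomorphisms over a real closed SV-ring.
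\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the first-order theory of real closed rings whose residue domains are valuation rings. Its aim is to show that, when the rank is finite, this theory is governed by a distributive lattice, much as the theory of a henselian field of residue characteristic $0$ is governed by its residue field and value group. The rings and the lattice are described first, together with what is known about them.

\textit{Real closed rings} (Definition \ref{D.rcr}) are the rings of functions of Schwartz's abstract semi-algebraic geometry \cite{Sch89}. They include the convex subrings of real closed fields, the ring $C(X)$ of continuous real-valued functions on a Tychonoff space $X$, and the ring $\mathcal{S}(X)$ of continuous semi-algebraic functions on a semi-algebraic set $X$. A ring $A$ is an \textit{SV-ring} if all its residue domains $A/\p$ are valuation rings \cite{HW92,Sch10}, and its \textit{rank} is the supremum of the number of minimal prime ideals below a maximal ideal. A space $X$ is an \textit{SV-space} if $C(X)$ is an SV-ring. Every $F$-space is an SV-space \cite[14.25]{GJ60}, and $C(X)$ has finite rank for every SV-space $X$ \cite{HLMW94}.

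The model theory of real closed rings has been developed one class at a time. Beyond real closed fields, there are results for real closed valuation rings \cite{CD83}, for von Neumann regular real closed rings \cite{PS02}, for certain projectable real closed rings (see \cite{Gui26} and its references), and for local real closed SV-rings of finite rank with one branching ideal \cite{Pal24}. Cherlin \cite{Che80} proved that $C(\beta D)$ is decidable when $D$ is discrete. All these rings are SV-rings of finite rank with a totally disconnected maximal spectrum. In the opposite direction, $C(X)$ is undecidable for non-discrete metric $X$ \cite{Che80}, and $\mathcal{S}(X)$ is undecidable when $\dim X\geq 2$ \cite{DT20}.

A general transfer theorem is known if multiplication is forgotten. Shen and Weispfenning \cite{SW87} reduced the theory of a divisible lattice-ordered group of functions closed under patching to that of its lattice of zero sets; see also \cite{Tre16,PSW26}. For rings such a statement is false in general: by \cite{Che80} the ring of convergent real sequences is undecidable, while by \cite{Rab69} its lattice of zero sets is decidable.

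A prime ideal is a \textit{branching ideal} if it is the sum of two strictly smaller prime ideals. For a local real closed ring of finite rank, Palomino Piepenborn \cite{Pal24} defined the branching spectrum as the finite poset of minimal, maximal and branching ideals. He conjectured that it classifies local real closed SV-rings of finite rank up to elementary equivalence, and proposed to study the associated radical relation. For an arbitrary real closed ring $A$, define the \textit{branching spectrum} $\BrSpec(A)$ to be the closure of the set of minimal, maximal and branching ideals in the constructible topology, and put
\[
z(a):=\{\p\in\BrSpec(A)\mid a\in\p\},\qquad L(A):=\{z(a)\mid a\in A\}.
\]
Then $L(A)$ is a bounded distributive lattice which is interpretable in $A$, and $L(C(X))$ is the lattice $Z(X)$ of zero sets of $X$. The main results are the following.

\begin{theoremS}\label{T.A}
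Let $A$ and $B$ be real closed SV-rings of finite rank.
\begin{enumerate}[\normalfont(I)]
\item $A\equiv B$ if and only if $L(A)\equiv L(B)$.
\item If $A$ is a subring of $B$, then $A\preccurlyeq B$ if and only if $z(a)\mapsto z(a)$ is a well-defined elementary embedding $L(A)\to L(B)$.
\item The theories of $A$ and of $L(A)$ are many-one equivalent, by translations which depend only on a bound for the rank of $A$.
\end{enumerate}
\end{theoremS}

\begin{theoremS}\label{T.B}
Every real closed ring of infinite rank is undecidable. Consequently, a real closed SV-ring $A$ is decidable if and only if $A$ has finite rank and $L(A)$ is decidable.
\end{theoremS}

\begin{theoremS}\label{T.C}
\begin{enumerate}[\normalfont(I)]
\item If $X$ and $Y$ are SV-spaces, then $C(X)\equiv C(Y)$ if and only if $Z(X)\equiv Z(Y)$, and $C(X)$ is decidable if and only if $Z(X)$ is.
\item The rings $C(X)$, for $X$ compact, basically disconnected and without isolated points, all have the same decidable theory. In particular $L^\infty[0,1]$ is decidable. Every commutative von Neumann algebra is decidable as a ring.
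\end{enumerate}
\end{theoremS}

Two further special cases of Theorem \ref{T.A} are Conjectures 1.3 and 5.2.7 of \cite{Pal24}, where the lattice is finite, and the decidability of $\mathcal{S}(X)$ for curves $X$, where the maximal spectrum may be connected. Neither the SV property nor finiteness of the rank can be omitted from Theorem \ref{T.A}.

The proof does not decompose the ring into valuation rings. It rests on a lifting theorem (Theorem \ref{T.lift}): over a real closed SV-ring $C$, a pattern of signs of polynomials which is allowed by the spectra is realized by elements of the ring. The SV property is used there only once, to divide a polynomial over $C/\p$ by its content. Nagata's change of variables from Noether normalization then makes the bounded roots continuous functions of the remaining variables, as in the classical proofs of triangulation \cite[Chapter 8]{vdD98}. What remains is a problem in one variable about lattice-ordered groups, of the kind solved by Shen and Weispfenning.

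\subsection{Structure of the paper}
Section \ref{S.rings} axiomatizes real closed SV-rings of bounded rank and shows that $L(A)$ is interpretable in $A$. Section \ref{S.lift} proves the lifting theorem. Theorems \ref{T.A} and \ref{T.B} are proved in Section \ref{S.model}, and the applications are collected in Section \ref{S.app}. Section \ref{S.concl} discusses the hypotheses. Appendix \ref{S.appendix} determines the theory of the lattice needed for Theorem \ref{T.C} (II).

\subsection{Conventions, notation, and terminology}
\begin{enumerate}[\normalfont(I)]
\item Rings are commutative with $1\neq0$, spaces are non-empty and Tychonoff, $\mathscr{L}$ is the language of rings, and $[n]:=\{1,\dots,n\}$. A structure is \textit{decidable} if its theory is.
\item For $a\in A$ and $\p\in\Spec(A)$, the image of $a$ in $\kappa(\p):=\qf(A/\p)$ is $a(\p)$. Put $V(a):=\{\p\mid a\in\p\}$ and $D(a):=\Spec(A)\setminus V(a)$. Elements $a,b$ are \textit{orthogonal} if $ab=0$.
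\item The sets $V(a)$ and $D(a)$ generate the \textit{constructible topology} of $\Spec(A)$, which is compact and Hausdorff; its closed sets are called \textit{proconstructible}.
\item A function $\R^m\to\R$ is \textit{$\Q$-semi-algebraic} if it is definable without parameters in the ordered field $\R$; it is then interpreted in every real closed field. The field of real algebraic numbers is $\Ralg$.
\end{enumerate}

\section{Real Closed SV-Rings}\label{S.rings}

\subsection{Preliminaries on real closed rings}

\begin{definition}\label{D.rcr}
A reduced ring $A$ is \textit{real closed} if its squares form the positive cone of an $f$-ring order, $0\leq a\leq b$ implies that $b$ divides $a^2$, and every $A/\p$ is integrally closed with real closed quotient field.
\end{definition}

The following standard facts can be found in \cite{Sch89,SM99,PS02} and \cite[Section 2]{Tre07}; see also \cite[Subsection 3.1]{Pal24}. They will mostly be used without comment.

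\begin{theorem}\label{T.facts}
Real closed rings have a recursive axiomatization in $\mathscr{L}$, and they are closed under limits, direct limits, and quotients by proper radical ideals. Let $A$ be real closed.
\begin{enumerate}[\normalfont(i)]
\item $A$ contains $\Ralg$, and $a\leq b$ if and only if $a(\p)\leq b(\p)$ for all $\p$. If $\p\subseteq\q$, then $a(\p)\leq b(\p)$ implies $a(\q)\leq b(\q)$.
\item If $f:\R^m\to\R$ is continuous and $\Q$-semi-algebraic and $\bar a\in A^m$, then there is $f(\bar a)\in A$ with $f(\bar a)(\p)=f(\bar a(\p))$ for all $\p$.
\item The prime ideals containing a given prime ideal form a chain.
\item Sums of radical ideals are radical, and the radical ideals form a distributive lattice under sum and intersection. A proper sum of two prime ideals is prime.
\item If $A/\p$ is a valuation ring, then it is convex in $\kappa(\p)$.
\end{enumerate}
\end{theorem}

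In particular $V(a)\cap V(b)=V(a^2+b^2)$, so the sets $V(a)\cap D(c)$ are a basis of the constructible topology.

\begin{lemma}\label{L.closure}
Let $A$ be a reduced ring and $\q\in\Spec(A)$.
\begin{enumerate}[\normalfont(i)]
\item If $Y$ is proconstructible and $\bigcap Y\subseteq\q$, then $\q$ contains a member of $Y$. In particular, if $\Ann(e)\subseteq\q$, then $\q$ contains a minimal prime ideal from $D(e)$.
\item If $\q$ is minimal, then $\q=\bigcup_{e\notin\q}\Ann(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The sets $Y\cap D(c)$ with $c\notin\q$ have the finite intersection property, and a common point is contained in $\q$. For the last statement note that $\bigcap D(e)=\Ann(e)$.

(ii). The localization $A_\q$ is a field.
\end{proof}

\subsection{Axioms for the rank and for the SV property}
Fix $n\geq1$. The first lemma is well known (cf. \cite{HLMW94} and \cite[Section 2]{Sch10}).

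\begin{lemma}\label{L.rank}
A reduced ring has rank at most $n$ if and only if $1\in\Ann(e_0)+\dots+\Ann(e_n)$ for all pairwise orthogonal $e_0,\dots,e_n$.
\end{lemma}

\begin{proof}
If the sum lies in a maximal ideal $\m$, then $\m$ contains minimal prime ideals $\p_i\in D(e_i)$, and these are distinct by orthogonality. Conversely, let $\p_0,\dots,\p_n\subseteq\m$ be distinct minimal prime ideals. For $i<j$ pick $a_{ij}\in\p_j\setminus\p_i$ and $a_{ji}\notin\p_j$ with $a_{ij}a_{ji}=0$. The elements $e_i:=\prod_{j\neq i}a_{ij}$ are pairwise orthogonal, and $\Ann(e_i)\subseteq\p_i\subseteq\m$.
\end{proof}

By compactness, in a real closed SV-ring every pair $0\leq a\leq b$ satisfies an equation $\prod_i(a-c_ib)=0$ (cf. \cite[Theorem 3.4]{Sch10}). A uniform bound on the number of factors is needed.

\begin{proposition}\label{P.SV}
A real closed ring $A$ of rank at most $n$ is an SV-ring if and only if, whenever $0\leq a\leq b$, there are $d_1,\dots,d_n\in A$ with $\prod_{j=1}^n(a-d_jb)=0$.
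\end{proposition}

\begin{proof}
The condition, applied to $|x|\wedge|y|\leq|x|\vee|y|$, shows that one of $x,y$ divides the other modulo any prime ideal. Conversely, let $A$ be an SV-ring and $0\leq a\leq b$. By convexity, every $\p\in D(b)$ contains some $a-cb$, and $c$ is unique modulo $\p$; for a prime ideal $\q\supseteq\p$ put $h(\p,\q):=c(\q)$. By compactness $D(b)\subseteq\bigcup_{i=1}^NV(a-c_ib)$ for some $c_1,\dots,c_N$. For $\p,\p'\in D(b)$ write $\p\vartriangleleft\p'$ if $h(\p,\q)<h(\p',\q)$ for some prime ideal $\q\supseteq\p+\p'$.

This relation is closed for the constructible topology. Indeed, it is the projection of the union, over $i,j\in[N]$, of the closed sets of triples $(\p,\p',\q)\in D(b)^2\times\Spec(A)$ with $a-c_ib\in\p$, $a-c_jb\in\p'$, $\p+\p'\subseteq\q$ and $(c_j-c_i)\vee0\notin\q$. It is also transitive: witnesses for $\p\vartriangleleft\p'$ and for $\p'\vartriangleleft\p''$ both contain $\p'$, hence are comparable, and the larger one witnesses $\p\vartriangleleft\p''$. Ideals comparable under inclusion are never $\vartriangleleft$-related. By Theorem \ref{T.facts} (iii), the members of a $\vartriangleleft$-chain therefore contain distinct minimal prime ideals and lie below a common maximal ideal. Thus $\vartriangleleft$-chains have at most $n$ elements.

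\smallskip\noindent\textit{Claim.} If $W\subseteq D(b)$ is proconstructible and its $\vartriangleleft$-chains have at most $k\geq1$ elements, then there is $d\in A$ such that the $\vartriangleleft$-chains in $W\cap D(a-db)$ have at most $k-1$ elements.

\noindent\textit{Proof of Claim.} The set $W'$ of least elements of $k$-element chains in $W$ is proconstructible, and no two of its members are $\vartriangleleft$-related. Let $I_i$ be the intersection of the members of $W'\cap V(a-c_ib)$. By Lemma \ref{L.closure}, a prime ideal $\q\supseteq I_i+I_j$ contains some $\p\in W'\cap V(a-c_ib)$ and $\p'\in W'\cap V(a-c_jb)$, so $c_i(\q)=c_j(\q)$. Hence $c_i-c_j$ lies in the radical ideal $I_i+I_j$. The Chinese remainder theorem for distributive lattices of ideals gives $d$ with $d-c_i\in I_i$ for all $i$. Then $W'\subseteq V(a-db)$, as required. \hfill$\square_{\text{Claim}}$

\smallskip
Applying the claim $n$ times, starting with $W=D(b)$, gives $D(b)\subseteq\bigcup_{j=1}^nV(a-d_jb)$. Since $V(b)\subseteq V(a)$, the product $\prod_j(a-d_jb)$ lies in every prime ideal.
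\end{proof}

\subsection{The branching spectrum}
Let $A$ be real closed. For a proconstructible $S\subseteq\Spec(A)$ put $z_S(a):=V(a)\cap S$ and $L_S:=\{z_S(a)\mid a\in A\}$. This is the lattice of closed constructible subsets of $S$; inclusion between the sets $z_S(a)$ is the radical relation attached to $S$ in \cite{PS02}. Every branching ideal is the sum of two minimal prime ideals \cite[Lemma 3.2.3]{Pal24}.

\begin{definition}
A proconstructible set $S\subseteq\Spec(A)$ is \textit{admissible} if $\BrSpec(A)\subseteq S$.
\end{definition}

Condition (Z3) below is the patching condition of \cite{SW87}. Its connection with branching points is established for lattice-ordered groups in \cite[Theorems B and C]{PSW26}.

\begin{lemma}\label{L.adm}
A proconstructible set $S$ is admissible if and only if $z:=z_S$ satisfies:
\begin{enumerate}[\normalfont(Z1)]
\item if $z(a)=z(0)$, then $a=0$;
\item if $z(a)=z(1)$, then $a$ is a unit;
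\item if $z(a)\cap z(b)\subseteq z(c)$, then $c=u+v$ for some $u,v$ with $z(a)\subseteq z(u)$ and $z(b)\subseteq z(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be admissible. Then (Z1) and (Z2) are clear. For (Z3) put $I:=\bigcap z(a)$ and $J:=\bigcap z(b)$. A prime ideal $\q\supseteq I+J$ contains some $\s\in z(a)$ and $\s'\in z(b)$. The prime ideal $\s+\s'$ equals $\s$, equals $\s'$, or is a branching ideal, so it belongs to $z(a)\cap z(b)$. Thus $c\in\q$, and $c\in I+J$ because $I+J$ is radical.

Conversely, assume (Z1)--(Z3), and let $\q$ be a minimal, maximal or branching ideal. As $S$ is proconstructible, to see that $\q\in S$ it suffices to show that $a\in\q$ and $z(a)\subseteq z(c)$ imply $c\in\q$. If $\q$ is minimal, pick $e\notin\q$ with $ae=0$; then $ce=0$ by (Z1). If $\q$ is maximal and $1-cx\in\q$ for some $x$, then $a^2+(1-cx)^2\in\q$ is a unit by (Z2), which is absurd. If $\q=\p+\p'$ with $\p,\p'$ minimal, write $a=x+x'$ with $x\in\p$ and $x'\in\p'$. By (Z3), $c=u+v$ with $z(x)\subseteq z(u)$ and $z(x')\subseteq z(v)$; since $\p,\p'\in S$, it follows that $c\in\q$.
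\end{proof}

\begin{lemma}\label{L.def}
For $S=\BrSpec(A)$, the inclusion $z_S(a)\subseteq z_S(b)$ holds if and only if
\begin{enumerate}[\normalfont(i)]
\item $1-bx$ is a unit modulo $(a)$ for all $x\in A$, and
\item for all $e,e'\in A$, if $a\in\Ann(e)+\Ann(e')$, then $b\in\Ann(e)+\Ann(e')$.
\end{enumerate}
In particular, $L(A)$ and the map $z:A\to L(A)$ are interpretable in $A$ without parameters, uniformly in $A$.
\end{lemma}

\begin{proof}
The inclusion can be tested on any subset of $S$ which is dense for the constructible topology. Condition (i) says that every maximal ideal containing $a$ contains $b$. So it remains to show that (ii) holds if and only if $a\in\p+\p'$ implies $b\in\p+\p'$ for all minimal $\p,\p'$. If (ii) holds, this follows from Lemma \ref{L.closure} (ii). Conversely, suppose that $a\in J:=\Ann(e)+\Ann(e')$. A prime ideal $\q\supseteq J$ contains minimal $\p\in D(e)$ and $\p'\in D(e')$, and $J\subseteq\p+\p'\subseteq\q$, so $b\in\q$. Since $J$ is radical, $b\in J$.
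\end{proof}

\section{The Lifting Theorem}\label{S.lift}

Throughout this section $A$ and $B$ are real closed rings, $S\subseteq\Spec(B)$ is admissible, $z:=z_S$, and $\rho:S\to\Spec(A)$ is a \textit{spectral map}, that is, $\rho^{-1}(V(a))\in L_S$ for all $a\in A$. Say that $\beta\in B$ \textit{matches} $\alpha\in A$ if
\[
\sgn\beta(\s)=\sgn\alpha(\rho(\s))\quad\text{for all }\s\in S.
\]

\subsection{Interpolation in one variable}
This subsection is an adaptation of the elimination of a group variable in \cite{SW87}.

\begin{lemma}\label{L.split}
Let $0\leq d\in B$ and $Z,Z'\in L_S$ satisfy $z(d)=Z\cap Z'$. Then $d=v+v'$ for some $v,v'\geq0$ with $z(v)=Z$ and $z(v')=Z'$.
\end{lemma}

\begin{proof}
By (Z3) there is $u\in B$ with $u=0$ on $Z$ and $u=d$ on $Z'$. Pick $g\geq0$ with $z(g)=Z\cup Z'$ and put $w:=(g\wedge d)/3$, so that $z(w)=Z\cup Z'$. Let $v:=(u\vee w)\wedge(d-w)$ and $v':=d-v$. Then $v,v'\geq w$, so both are non-negative, and positive outside $Z\cup Z'$. On $Z$ one has $(v,v')=(0,d)$, and on $Z'$ one has $(v,v')=(d,0)$. The assertion follows from $z(d)=Z\cap Z'$.
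\end{proof}

\begin{lemma}\label{L.one}
Let $\alpha_1,\dots,\alpha_m\in A$ and $\beta_1,\dots,\beta_m\in B$ be such that $\beta_i-\beta_j$ matches $\alpha_i-\alpha_j$ for all $i,j$. If $a\in A$ and $\bigwedge_j\alpha_j\leq a\leq\bigvee_j\alpha_j$, then there is $b\in B$ such that $b-\beta_j$ matches $a-\alpha_j$ for all $j$.
\end{lemma}

\begin{proof}
Sorting an $m$-tuple is a continuous $\Q$-semi-algebraic map, and for each $\s\in S$ one permutation sorts both $(\beta_j(\s))_j$ and $(\alpha_j(\rho(\s)))_j$. So it can be assumed that $\alpha_1\leq\dots\leq\alpha_m$ and $\beta_1\leq\dots\leq\beta_m$. For $j<m$ put
\[
u_j:=((a-\alpha_j)\vee0)\wedge(\alpha_{j+1}-\alpha_j),\qquad u_j':=\alpha_{j+1}-\alpha_j-u_j.
\]
These are non-negative, so $z(\beta_{j+1}-\beta_j)=\rho^{-1}(V(u_j))\cap\rho^{-1}(V(u_j'))$. Lemma \ref{L.split} gives $v_j,v_j'\geq0$ which match $u_j,u_j'$ and have sum $\beta_{j+1}-\beta_j$. Put $b:=\beta_1+\sum_jv_j$. Since $a=\alpha_1+\sum_ju_j$,
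\[
a-\alpha_i=\sum_{j\geq i}u_j-\sum_{j<i}u_j',\qquad b-\beta_i=\sum_{j\geq i}v_j-\sum_{j<i}v_j'.
\]
The two sums in the second equation match the two sums in the first. At each prime ideal of $A$ one of the sums in the first equation vanishes: the first if $a\leq\alpha_i$ there, and the second if $a\geq\alpha_i$. Hence $b-\beta_i$ matches $a-\alpha_i$.
\end{proof}

\subsection{Roots of polynomials over an SV-ring}

\begin{lemma}\label{L.roots}
Let $d,N\geq1$ be integers. There are continuous $\Q$-semi-algebraic functions $\theta_1,\dots,\theta_d$ on $\R^{d+1}\setminus\{0\}$ such that every root of $\sum_{i=0}^dt_iy^i$ in $[-N,N]$ is one of the $\theta_j(\bar t)$.
\end{lemma}

\begin{proof}
A non-zero polynomial of degree at most $d$ has $d$ roots on the Riemann sphere, counted with multiplicity and including those at $\infty$, and their unordered tuple depends continuously on $\bar t$. The function $\theta(w):=N^2\operatorname{Re}(w)/\max(N^2,|w|^2)$, with $\theta(\infty):=0$, is continuous on the sphere and is the identity on $[-N,N]$. Let $\theta_1(\bar t)\leq\dots\leq\theta_d(\bar t)$ be its values at the $d$ roots.
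\end{proof}

Let $r\geq1$ and $D\geq2$. For a polynomial $P(y_1,\dots,y_r)$ of degree less than $D$ in each variable, put
\[
P^*(\bar x,y):=P\bigl(x_1+y^{D},\ x_2+y^{D^2},\ \dots,\ x_{r-1}+y^{D^{r-1}},\ y\bigr).
\]

\begin{proposition}\label{P.prep}
Let $C$ be a real closed SV-ring, $\mathcal{P}\subseteq C[y_1,\dots,y_r]$ a finite set of such polynomials, and $N\geq1$ an integer. There are a finite tuple $\bar e$ from $C$ and everywhere defined, continuous, $\Q$-semi-algebraic functions $\xi_1,\dots,\xi_m$ with the following property. For every homomorphism from $C$ to a real closed field $K$, every $\bar x\in K^{r-1}$ and every $P\in\mathcal{P}$, either $P^*(\bar x,y)\in K[y]$ is zero, or each of its roots in $[-N,N]$ is one of the $\xi_j(\bar e,\bar x)$.
\end{proposition}

\begin{proof}
It suffices to treat a single $P$. Write $P^*=\sum_kc_kM_k$, where $k$ ranges over $\{0,\dots,D-1\}^r$, $c_k\in C$, and $M_k$ is the transform of the monomial with exponent $k$. As a polynomial in $y$, $M_k$ is monic of degree $k_r+\sum_{i<r}k_iD^i$. These degrees are distinct and at most $d:=D^r-1$. Hence, over any field, $Q(\bar t,\bar x,y):=\sum_kt_kM_k(\bar x,y)$ is a non-zero polynomial in $y$ whenever $\bar t\neq0$.

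Fix an index $l$. On the affine space of those real $(\bar t,\bar x)$ with $t_l=1$, compose the coefficient vector of $Q$ with the functions of Lemma \ref{L.roots}. This gives continuous $\Q$-semi-algebraic functions $\xi_{l,1},\dots,\xi_{l,d}$ whose values include all roots of $Q(\bar t,\bar x,y)$ in $[-N,N]$. By Tarski's theorem they have the same property in every real closed field.

Let $\fr\in\Spec(C)$. In the valuation ring $C/\fr$ some coefficient $c_l$ divides all the others. So there is a tuple $\bar t$ from $C$ with $t_l=1$ and $c_k-t_kc_l\in\fr$ for all $k$. This condition on $\fr$ is open in the constructible topology, so finitely many pairs $(l,\bar t)$ suffice for all $\fr$. If $C\to K$ has kernel $\fr$ and $(l,\bar t)$ is a pair for $\fr$, then $P^*=c_l\cdot Q(\bar t,\bar x,y)$ over $K$. Let $\bar e$ list the finitely many tuples $\bar t$, and let the $\xi_j$ be the corresponding functions $\xi_{l,i}(\bar t,\bar x)$.
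\end{proof}

\subsection{Lifting spectral maps}

\begin{theorem}\label{T.lift}
Suppose that $A$ and $B$ are algebras over a real closed SV-ring $C$, and that $\s$ and $\rho(\s)$ have the same preimage in $C$ for all $\s\in S$. For every $\bar a\in A^r$ and every finite $\mathcal{P}\subseteq C[y_1,\dots,y_r]$ there is $\bar b\in B^r$ such that $P(\bar b)$ matches $P(\bar a)$ for all $P\in\mathcal{P}$.
\end{theorem}

\begin{proof}
Suppose first that $\bar a$ is \textit{bounded}, i.e., that some integer bounds all $|a_i|$, and argue by induction on $r$. For $r=0$, let $\fr$ be the preimage of $\s$ in $C$. The embeddings of the real closed field $\kappa(\fr)$ into $\kappa(\s)$ and $\kappa(\rho(\s))$ preserve the order, so every element of $C$ matches itself.

Let $r\geq1$. Choose $D\geq2$ larger than all degrees in $\mathcal{P}$, and an integer $N\geq1$ with $|a_r|\leq N$. The tuple $\bar a':=(a_i-a_r^{D^i})_{i<r}$ is bounded, and $P(\bar a)=P^*(\bar a',a_r)$. Take $\bar e$ and $\xi_1,\dots,\xi_m$ as in Proposition \ref{P.prep}, including the constants $\pm N$ among the $\xi_j$. Consider the finitely many conditions on $\bar x$ given by $\xi_i(\bar e,\bar x)\leq\xi_j(\bar e,\bar x)$ for $i,j\in[m]$, and by
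\[
\psi_{\varepsilon,\delta}(\bar x):\qquad\exists y\ \Bigl(\ \bigwedge_{j\in[m]}\sgn(y-\xi_j(\bar e,\bar x))=\varepsilon_j\ \ \&\ \bigwedge_{P\in\mathcal{P}}\sgn P^*(\bar x,y)=\delta_P\Bigr)
\]
for all sign vectors $\varepsilon$ and $\delta$. By quantifier elimination there is a finite set $\mathcal{P}'\subseteq C[\bar x]$ such that, uniformly in real closed fields over $C$, these conditions are Boolean combinations of sign conditions on $\mathcal{P}'$. Apply the inductive hypothesis to $\bar a'$ and $\mathcal{P}'$. This gives $\bar b'\in B^{r-1}$ such that $\bar b'(\s)$ and $\bar a'(\rho(\s))$ satisfy the same conditions from the list, for every $\s\in S$.

Put $\alpha_j:=\xi_j(\bar e,\bar a')\in A$ and $\beta_j:=\xi_j(\bar e,\bar b')\in B$. Then $\beta_i-\beta_j$ matches $\alpha_i-\alpha_j$, so Lemma \ref{L.one} gives $b_r\in B$ such that $b_r-\beta_j$ matches $a_r-\alpha_j$ for all $j$.

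Fix $\s\in S$, and let $\varepsilon_j$ and $\delta_P$ be the signs of $a_r-\alpha_j$ and of $P^*(\bar a',a_r)$ at $\rho(\s)$. Then $\psi_{\varepsilon,\delta}$ holds of $\bar a'(\rho(\s))$, hence of $\bar b'(\s)$; let $y^*\in\kappa(\s)$ be a witness. The elements $y^*$ and $b_r(\s)$ have the same position with respect to all $\beta_j(\s)$, and they lie in $[-N,N]$. So either they are equal, or the closed interval between them contains no $\beta_j(\s)$. By Proposition \ref{P.prep} and the intermediate value property, each $P^*(\bar b'(\s),y)$ has the same sign $\delta_P$ at both points. Therefore $P^*(\bar b',b_r)$ matches $P^*(\bar a',a_r)$, and the induction is completed by putting $b_i:=b_i'+b_r^{D^i}$ for $i<r$.

For arbitrary $\bar a$, the element $1+\sum_ia_i^2$ is a unit; let $a_0$ be its inverse. Apply the bounded case to $(a_0,a_0a_1,\dots,a_0a_r)$, the polynomial $y_0$, and the homogenizations of the members of $\mathcal{P}$. In the resulting tuple $(b_0,\dots,b_r)$ the element $b_0$ is positive on $S$, so it is a unit by (Z2), and $(b_1/b_0,\dots,b_r/b_0)$ is as required.
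\end{proof}

\section{Model Theory}\label{S.model}

\subsection{\texorpdfstring{The theories $\SV_n$}{The theories SVn}}
Let $\mathscr{L}_z$ be the two-sorted language with a ring sort, a sort for a bounded lattice $(L,\cap,\cup,\bot,\top)$, and a function $z$ from the first sort to the second.

\begin{definition}
$\SV_n$ is the $\mathscr{L}_z$-theory stating that the ring is a real closed SV-ring of rank at most $n$, that (Z1)--(Z3) hold, and that
\begin{enumerate}[\normalfont(Z0)]
\item[(Z0)] $L$ is distributive, $z$ is onto, $z(0)=\top$, $z(1)=\bot$, $z(ab)=z(a)\cup z(b)$, and $z(a^2+b^2)=z(a)\cap z(b)\subseteq z(a+b)$.
\end{enumerate}
\end{definition}

By Lemma \ref{L.rank} and Proposition \ref{P.SV}, $\SV_n$ has a recursive axiomatization.

Suppose that $A$ is any real closed ring and that $z:A\to L$ satisfies (Z0). Then $F\mapsto z^{-1}(F)$ maps the prime filters of $L$ to prime ideals of $A$, and it is continuous for the constructible topologies. Its image $S$ is therefore proconstructible, and by the prime filter theorem $z(a)\mapsto z_S(a)$ is an isomorphism $L\cong L_S$. By Lemma \ref{L.adm}, the models of $\SV_n$ are thus, up to isomorphism, the structures $(A,L_S,z_S)$ with $A$ a real closed SV-ring of rank at most $n$ and $S$ admissible. The extreme cases are $S=\BrSpec(A)$ and $S=\Spec(A)$.

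\subsection{Elementary maps}
The next theorem says that the type of a real closed SV-subring is determined by the type of its zero sets in the lattice.

\begin{theorem}\label{T.main}
Let $(A,L)$ and $(B,M)$ be models of $\SV_n$. Let $\varphi:C\to C'$ be an isomorphism between subrings of $A$ and $B$ which are real closed SV-rings. Let $\lambda$ be a partial elementary map from the lattice $L$ to the lattice $M$ which is defined on $z(C)$ and satisfies $\lambda(z(c))=z(\varphi(c))$ for all $c\in C$. Then $\varphi\cup\lambda$ is an elementary map of $\mathscr{L}_z$-structures.
\end{theorem}

\begin{proof}
Passing to elementary extensions, assume that both models are $\mu$-saturated, where $\mu$ is uncountable and larger than the cardinalities of $C$ and of the domain of $\lambda$. Let $\mathcal{I}$ be the set of all pairs $(\varphi,\lambda)$ as in the statement whose domains have cardinality less than $\mu$. Its members preserve quantifier-free formulas, so it suffices to show that $\mathcal{I}$ has the back-and-forth property. By symmetry, and because $z$ is onto, it suffices to extend a given $(\varphi,\lambda)\in\mathcal{I}$ to a given $a\in A$.

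Choose an elementary subring $A_1\preccurlyeq A$ of cardinality less than $\mu$ containing $C$ and $a$. By Lemma \ref{L.rank} and Proposition \ref{P.SV}, it is a real closed SV-ring. By saturation of $M$, the map $\lambda$ extends to a partial elementary map $\lambda_1$, still of cardinality less than $\mu$, defined on $z(A_1)$. Identify $M$ with $L_S$ for an admissible $S\subseteq\Spec(B)$, and for $\s\in S$ put
\[
\rho(\s):=\{x\in A_1\mid\s\in\lambda_1(z(x))\}.
\]
This is a prime ideal of $A_1$, by (Z0) and because $\lambda_1$ preserves the lattice operations. Moreover $\rho^{-1}(V(x))=\lambda_1(z(x))\in L_S$ and $\rho(\s)\cap C=\varphi^{-1}(\s)$. So Theorem \ref{T.lift} applies to $\rho:S\to\Spec(A_1)$, with $B$ regarded as a $C$-algebra through $\varphi$.

Take a variable $y_x$ for each $x\in A_1$. Let $\Sigma$ be the set of formulas over $(B,M)$ consisting of
\begin{enumerate}[\normalfont(a)]
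\item $P(y_{x_1},\dots,y_{x_r})=0$, for each polynomial $P$ over $C$ with $P(x_1,\dots,x_r)=0$ in $A_1$;
\item $z(y_x)=\lambda_1(z(x))$, for each $x\in A_1$.
\end{enumerate}
An element of $B$ which matches $0$ is zero by (Z1), and an element which matches $x$ satisfies the formula (b) for $x$. Thus $\Sigma$ is finitely satisfiable by Theorem \ref{T.lift}, and it is realized in $B$ by saturation. A realization is a homomorphism $\varphi_1:A_1\to B$ extending $\varphi$ with $z(\varphi_1(x))=\lambda_1(z(x))$. If $\varphi_1(x)=0$, then $z(x)=\top$ and so $x=0$. Hence $\varphi_1$ is an isomorphism onto a real closed SV-subring of $B$, and $(\varphi_1,\lambda_1)\in\mathcal{I}$.
\end{proof}

\subsection{Completeness, model completeness, and elimination}

\begin{corollary}\label{C.ake}
Let $(A,L)$ and $(B,M)$ be models of $\SV_n$.
\begin{enumerate}[\normalfont(i)]
\item If $L\equiv M$, then $(A,L)\equiv(B,M)$.
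\item If $(A,L)\subseteq(B,M)$ and $L\preccurlyeq M$, then $(A,L)\preccurlyeq(B,M)$.
\item From $n$ and an $\mathscr{L}_z$-formula with no free ring variables, one can compute a lattice formula equivalent to it modulo $\SV_n$.
\item From $n$ and an $\mathscr{L}_z$-formula $\chi(\bar x)$ in ring variables, one can compute a lattice formula $\psi$ and polynomials $P_1,\dots,P_k\in\Z[\bar x,\bar y]$ such that
\[
\SV_n\vdash\ \chi(\bar x)\leftrightarrow\exists\bar y\ \psi\bigl(z(P_1(\bar x,\bar y)),\dots,z(P_k(\bar x,\bar y))\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii) apply Theorem \ref{T.main} with $C=\Ralg$ and with $C=A$, respectively. The case $C=\Ralg$ also shows that the type of a tuple from the lattice sort is determined by its type in the lattice, so the formula in (iii) exists by compactness. By (ii), $\SV_n$ becomes model complete after adding predicates for all lattice formulas. An existential formula in this language can be put in the form in (iv), because $P=0$ is equivalent to $z(P)=\top$. In both cases the required formula is found by enumerating proofs from $\SV_n$.
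\end{proof}

\begin{proof}[Proof of Theorem \ref{T.A}]
If $n$ bounds both ranks, then $(A,L(A))$ and $(B,L(B))$ are models of $\SV_n$. The passage from lattices to rings in (I)--(III) is Corollary \ref{C.ake} (i)--(iii). The passage from rings to lattices is Lemma \ref{L.def}.
\end{proof}

\subsection{Rings of infinite rank}
The undecidability proofs in \cite{Che80,DT20} use the limits of quotients of functions at a point which can be approached in many ways. In a general real closed ring no such point need be definable. Here it is replaced by a sum of annihilators, which turns out to be definable by a formula independent of the number of summands.

\begin{lemma}\label{L.ideal}
There is an $\mathscr{L}$-formula $\iota(x;f,g,e_0,e_*)$ with the following property. Let $A$ be real closed, $k\geq1$, and $e_0,\dots,e_k\in A$ pairwise orthogonal. Put $g:=\sum_ie_i$ and $f:=\sum_iie_i$. Then $\iota(x;f,g,e_0,e_k)$ defines the ideal $I:=\sum_{i=0}^k\Ann(e_i)$.
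\end{lemma}

\begin{proof}
Let $\iota(x;f,g,e_0,e_k)$ say that there is $w$ with $we_0=0$, $we_k=xe_k^2$, and
\begin{equation}\label{E.link}
\forall c\,\forall u\ \bigl[\,u(f-cg)(f-(c+1)g)=0\ \to\ \exists y\ (uw=uyg)\,\bigr].
\end{equation}
Suppose that such a $w$ exists. For $0\leq j<k$, apply \eqref{E.link} with $c=j$ and $u=e_j+e_{j+1}$. As $A$ is reduced, this yields $y_j$ with $we_j=y_je_j^2$ and $we_{j+1}=y_je_{j+1}^2$. Hence $y_0\in\Ann(e_0)$, $y_j-y_{j-1}\in\Ann(e_j)$ for $0<j<k$, and $x-y_{k-1}\in\Ann(e_k)$. The sum of these elements is $x$, so $x\in I$.

Conversely, let $x=\sum_ix_i$ with $x_ie_i=0$. Put $y_j:=\sum_{i\leq j}x_i$ for $-1\leq j\leq k$, and $w:=\sum_{i=0}^ky_ie_i$. Then $we_0=0$ and $we_k=xe_k^2$. Given $c,u$ satisfying the premise of \eqref{E.link}, put $y:=\sum_{j=-1}^k\ell_j(c)y_j$, where the $\ell_j$ are the Lagrange polynomials over $\Q$ for the nodes $-1,\dots,k$. The equation $uw=uyg$ can be checked modulo each prime ideal $\p$. It is trivial if $u\in\p$ or if all $e_i\in\p$. Otherwise exactly one $e_i$ lies outside $\p$, and $c(\p)\in\{i-1,i\}$. Since $x_i\in\p$, it follows that $y(\p)=y_i(\p)$, hence $w(\p)=(yg)(\p)$.
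\end{proof}

\begin{proof}[Proof of Theorem \ref{T.B}]
The second statement follows from the first and Theorem \ref{T.A} (III). For the first, recall Gurevich's theorem: the set of quasi-identities true in all semigroups and the set of those false in some finite semigroup are recursively inseparable \cite{Gur66,GL84}.

Let $A$ have infinite rank, and let $(G,*)$ be a finite semigroup with $G\subseteq\N$ and $|G|\geq2$. List the graph of $*$ as triples $(t_{i1},t_{i2},t_{i3})$ for $0\leq i\leq k$. By Lemma \ref{L.rank} there are pairwise orthogonal $e_0,\dots,e_k$ such that the radical ideal $I:=\sum_i\Ann(e_i)$ is proper. Take $f,g$ as in Lemma \ref{L.ideal}, put $h_\nu:=\sum_it_{i\nu}e_i$ for $\nu\in[3]$, and let $R(x_1,x_2,x_3)$ be the condition
\[
\forall d\ \Bigl[\,\Bigl(0\leq d\ \ \&\ \ dg^2\leq\sum_{\nu=1}^3(x_\nu g-h_\nu)^2\Bigr)\ \to\ d\in I\,\Bigr].
\]
By Lemma \ref{L.ideal}, $I$ and $R$ are defined from the parameters $f,g,e_0,e_k,h_1,h_2,h_3$ by $\mathscr{L}$-formulas which do not depend on $G$.

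\smallskip\noindent\textit{Claim.} $R(\bar x)$ holds if and only if $\bar x(\q)$ lies in the graph of $*$ for all prime ideals $\q\supseteq I$.

\noindent\textit{Proof of Claim.} Put $\delta_i:=\sum_\nu(x_\nu-t_{i\nu})^2$ and $\delta:=\bigwedge_i\delta_i$; the right-hand side says that $\delta\in I$. The second inequality in $R$ says that $d\leq\delta_i$ on $D(e_i)$ for all $i$. Thus $R(\bar x)$ implies $\delta\in I$. Conversely, let $\delta\in I$, let $d$ satisfy both inequalities, and let $\q\supseteq I$. Then $\delta_i(\q)=0$ for some $i$. Since $\q$ contains a member of $D(e_i)$, it follows that $0\leq d(\q)\leq\delta_i(\q)=0$. Hence $d\in I$. \hfill$\square_{\text{Claim}}$

\smallskip
Let $\widetilde G$ be the set of those $x\in A/I$ whose values at all prime ideals lie in $G$. The operation $*$ is the restriction of a polynomial over $\Q$. So by the claim, $R$ induces on $\widetilde G$ the graph of the pointwise operation, and $\widetilde G$ is the projection of this graph. Thus $\widetilde G$ is a semigroup, and it contains $G$ because $I$ is proper.

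For a quasi-identity $\sigma$, let $\sigma^*$ be the $\mathscr{L}$-sentence saying that, for all values of the seven parameters, if the above formulas define an ideal and a semigroup operation on a subset of the quotient, then this semigroup satisfies $\sigma$. If $\sigma$ holds in all semigroups, then $A\models\sigma^*$. If $\sigma$ fails in a finite semigroup $G$, then it fails in $\widetilde G$, so $A\not\models\sigma^*$. Hence $A$ is undecidable.
\end{proof}

\section{Applications}\label{S.app}

\subsection{Rings of continuous functions}
That inclusion of zero sets is definable in rings of functions is classical, see \cite[Section 3]{DT20}. The next lemma identifies the resulting lattice with $L(A)$.

\begin{lemma}\label{L.zero}
Let $A$ be $C(X)$ or $\mathcal{S}(X)$, and let $Z(a)\subseteq X$ be the zero set of $a\in A$. Then $z(a)\mapsto Z(a)$ is an isomorphism from $L(A)$ onto the lattice of zero sets.
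\end{lemma}

\begin{proof}
The map $a\mapsto Z(a)$ satisfies (Z0)--(Z3); in (Z3) take $u:=ca^2/(a^2+b^2)$, extended by $0$. So it corresponds to an admissible set, and $Z(a)\subseteq Z(b)$ implies $z(a)\subseteq z(b)$. The converse holds because the kernels of evaluations at points are maximal ideals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.C}]
(I). If $X$ is an SV-space, then $C(X)$ has finite rank \cite{HLMW94}. Now combine Theorem \ref{T.A} and Lemma \ref{L.zero}.

(II). Basically disconnected spaces are $F$-spaces \cite[14N]{GJ60}, so the first statement follows from (I) and Theorem \ref{T.bd}. The ring of real-valued elements of $L^\infty[0,1]$ is $C(X)$, where $X$ is the Stone space of the complete atomless measure algebra. A commutative von Neumann algebra has the form $C(X)[i]$ with $X$ compact and extremally disconnected, and this ring is interpretable in $C(X)$. The closure of the set $D$ of isolated points of $X$ is clopen and homeomorphic to $\beta D$. Omitting a factor if it is absent, $C(X)\cong C(\beta D)\times C(X')$, where $X'$ is extremally disconnected without isolated points. The first factor is decidable by \cite{Che80}, the second by the above, and their product by \cite{FV59}.
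\end{proof}

\subsection{Local rings and curves}
If $A$ is local of rank $n$, then it has at most $n^2+1$ minimal, maximal and branching ideals. So $\BrSpec(A)$ is the finite poset considered in \cite{Pal24}, and $L(A)$ is its lattice of up-sets.

\begin{corollary}
Two local real closed SV-rings of finite rank are elementarily equivalent if and only if their branching spectra are isomorphic posets. Those of a given rank have finitely many complete theories, each of which is decidable and NIP.
\end{corollary}

\begin{proof}
A finite poset is determined by its lattice of up-sets, so everything except NIP is immediate from Theorem \ref{T.A}. Let $P:=\BrSpec(A)$, and for $t\in P$ let $d(t)$ be the number of elements strictly above $t$. Take a real closed valuation ring $V$ whose prime ideals are $\fr_0\supsetneq\dots\supsetneq\fr_h=0$, where $h:=\max_td(t)$. Let $A_P$ be the ring of all $(a_t)\in\prod_{t\in P}V/\fr_{d(t)}$ such that $a_t$ reduces to $a_{t'}$ whenever $t\leq t'$. This is a real closed ring, and its projections are surjective. Their kernels $\mathfrak{k}_t$ have intersection $0$, so every prime ideal of $A_P$ is one of them.

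If $t\not\leq t'$, pick $v\in\fr_{d(t')-1}\setminus\fr_{d(t')}$. The tuple equal to $v$ at the places $u\leq t'$, and to $0$ elsewhere, lies in $\mathfrak{k}_t\setminus\mathfrak{k}_{t'}$. Hence $A_P$ is a local SV-ring with $\Spec(A_P)\cong P$. It follows that $\BrSpec(A_P)\cong P$, and so $A_P\equiv A$. Finally, $A_P$ is interpretable in the real closed field $\qf(V)$ expanded by finitely many convex sets, and this structure is NIP by Shelah's theorem on externally definable sets \cite[Section 3.3]{Sim15}.
\end{proof}

\begin{corollary}
If $X$ is a semi-algebraic set of dimension at most $1$ over a real closed field $R$, then $\mathcal{S}(X)$ is decidable.
\end{corollary}

\begin{proof}
Let $n\geq1$ bound the number of half-branches at points of $X$. If $e_0,\dots,e_n$ are non-zero and pairwise orthogonal, then the sets $\{e_i\neq0\}$ have no common closure point in $X$. The sum of the distance functions to these sets is then a unit in $\sum_i\Ann(e_i)$. So the rank is at most $n$.

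Let $0\leq a\leq b$. The bounded function $a/b$ has a limit along every half-branch. Hence $\{b\neq0\}$ is a finite union of points and arcs such that $a/b$ extends continuously from each of them to its closure in $X$. By the semi-algebraic Tietze theorem \cite{DK84} it extends further to some $c_j\in\mathcal{S}(X)$, and $\prod_j(a-c_jb)=0$. So $\mathcal{S}(X)$ is an SV-ring.

By Lemma \ref{L.zero}, its lattice consists of the closed semi-algebraic subsets of $X$. Decompose $X$ into finitely many points and open intervals, and code a subset of an interval by finite sets of endpoints. This interprets the lattice in the weak monadic second-order theory of the dense order $(R,<)$, which is decidable \cite{Lau68}. Conclude by Theorem \ref{T.A} (III).
\end{proof}

\section{The Role of the Hypotheses}\label{S.concl}

The first two examples show that both hypotheses of Theorem \ref{T.A} are needed. In them $V$ is the valuation ring of the Hahn series field $\R((\Q))$, with maximal ideal $\m$.

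\begin{exampleS}
The rings $V$ and $\Ralg+\m$ are real closed domains with exactly two prime ideals, so they have rank $1$ and isomorphic lattices. They are not elementarily equivalent, because only the first is a valuation ring.
\end{exampleS}

\begin{exampleS}
The ring $A:=\R+\bigoplus_{i\in\N}\m\subseteq V^\N$ is a direct limit of finite fibre products of copies of $V$ over $\R$. Its prime ideals are its maximal ideal and the kernels of the projections onto $V$, so it is a real closed SV-ring of infinite rank. By Theorem \ref{T.B} it is undecidable. But $L(A)$ is the lattice of cofinite subsets of $\N$ with a least element adjoined, which is decidable.
\end{exampleS}

The SV property is also exactly what the base ring needs in the lifting theorem.

\begin{exampleS}
Let $C$ be real closed, and suppose that $B:=C/\fr$ is a domain but not a valuation ring. Let $A$ be the convex hull of $B$ in $\qf(B)$. The maximal ideals satisfy $\m_A\cap B=\m_B$ \cite[Lemma 3.3.11]{Pal24}. So $0\mapsto0$, $\m_B\mapsto\m_A$ is a spectral map $\BrSpec(B)\to\Spec(A)$ over $C$. If $a=c/c'\in A\setminus B$, then the conclusion of Theorem \ref{T.lift} fails for $a$ and the polynomial $c'y-c$.
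\end{exampleS}

Theorems \ref{T.A} and \ref{T.B} leave out only the real closed rings of finite rank which are not SV-rings, and no classification of these is claimed here. By the first example, $L(A)$ alone cannot provide one.

\appendix
\section{Zero Sets of Basically Disconnected Spaces}\label{S.appendix}

Throughout, $X$ is a compact space without isolated points which is \textit{basically disconnected}, i.e., the closure of every cozero set is open. Then $X$ has a basis of clopen sets, and disjoint cozero sets have disjoint closures.

Two sets are \textit{separated} if each misses the closure of the other. Separated $\sigma$-compact sets $Y,Y'$ have disjoint closures. Indeed, cover $Y$ by clopen sets $G_0,G_1,\dots$ missing $\overline{Y'}$, and $Y'$ by clopen sets $G_0',G_1',\dots$ missing $\overline Y$. Then $\bigcup_i(G_i\setminus\bigcup_{j\leq i}G_j')$ and $\bigcup_i(G_i'\setminus\bigcup_{j\leq i}G_j)$ are disjoint cozero sets containing $Y$ and $Y'$.

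Fix zero sets $\bar Z=(Z_1,\dots,Z_m)$. For $p\subseteq[m]$ let $U_p$ be the set of points $x$ with $\{i\mid x\in Z_i\}=p$. It is $\sigma$-compact, and its closure meets $U_q$ only if $p\subseteq q$. A \textit{word on $[m]$} is a non-empty chain of subsets of $[m]$, called its \textit{letters} and listed in increasing order. Write $v\leq w$ if $v\subseteq w$ and $v,w$ have the same first letter. Put $w(x):=\{p\mid x\in\overline{U_p}\}$.

\begin{lemmaS}\label{L.A1}
\begin{enumerate}[\normalfont(i)]
\item $w(x)$ is a word, and $w(y)\leq w(x)$ for all $y$ near $x$.
\item If $v\leq w(x)$ has last letter $p$, then every neighbourhood of $x$ contains some $y\in U_p$ with $v\leq w(y)$.
\end{enumerate}
\end{lemmaS}

\begin{proof}
(i). If $p,q$ are incomparable, then $U_p,U_q$ are separated, so $w(x)$ is a chain. Clearly $w(y)\subseteq w(x)$ near $x$. Let $p:=\{i\mid x\in\operatorname{int}Z_i\}$. The sets $\operatorname{int}Z_i$ are clopen, so on a clopen neighbourhood $E$ of $x$ the set $Z_i$ is everything for $i\in p$ and nowhere dense for $i\notin p$. Thus $p$ is the first letter of $w(y)$ for all $y\in E$.

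(ii). Put $F_v:=\bigcap_{q\in v}\overline{U_q}$. By (i) it suffices to show that $F_v\cap U_p$ is dense in $F_v$, which is clear if $|v|=1$. Otherwise let $q$ be the last letter of $v^-:=v\setminus\{p\}$. By induction the $\sigma$-compact set $Y:=F_{v^-}\cap U_q$ is dense in $F_{v^-}$. If a clopen set $E$ misses $F_v\cap U_p=\overline Y\cap U_p$, then $E\cap Y$ and $E\cap U_p$ are separated. So $E$ misses $\overline Y\cap\overline{U_p}=F_v$.
\end{proof}

For a word $w'$ on $[m+1]$ put $\pi w':=\{q\cap[m]\mid q\in w'\}$. If $Z$ is a further zero set and $w'(x)$ is the word of $x$ for $(\bar Z,Z)$, then $\pi w'(x)=w(x)$. Say that a clopen set $E$ and a zero set $Z\subseteq E$ \textit{realize} $w'$ if $w'(y)\leq w'$ for all $y\in E$, with equality for some $y\in E$.

\begin{lemmaS}\label{L.A2}
If $\pi w'\leq w(x)$, then every clopen neighbourhood $O$ of $x$ contains two disjoint clopen sets, each of which realizes $w'$ together with a suitable zero set.
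\end{lemmaS}

\begin{proof}
Argue by induction on $|w'|$. Let $q$ be the last letter of $w'$ and $p:=q\cap[m]$. By Lemma \ref{L.A1} (ii) it can be assumed that $x\in U_p$. If $|w'|=1$, then $w(x)=\{p\}$, so $U_p$ is a neighbourhood of $x$. Take two disjoint non-empty clopen sets $E\subseteq O\cap U_p$, with $Z:=E$ if $m+1\in q$ and $Z:=\varnothing$ otherwise.

Now let $|w'|>1$ and $w^-:=w'\setminus\{q\}$. Write $Z_i=Z(f_i)$ and $f:=(f_1,\dots,f_m)$. Applying the inductive hypothesis repeatedly at $x$, choose for $k\geq1$ pairwise disjoint clopen sets $E_k\subseteq O\setminus\{x\}$ and zero sets $Z^k\subseteq E_k$ realizing $w^-$, such that $\|f-f(x)\|<1/k$ on $E_k$. This is possible because at each step one of the two sets provided avoids $x$.

For an infinite set $N$ of indices, the closure $E$ of $\bigcup_{k\in N}E_k$ is clopen. On $H:=E\setminus\bigcup_{k\in N}E_k$ the map $f$ is constantly $f(x)$, so $H\subseteq U_p$. If $m+1\notin q$, then all $Z^k$ are empty; put $Z:=\varnothing$. Otherwise put $Z:=H\cup\bigcup_{k\in N}Z^k$. This is the zero set in $E$ of $\sum_{k\in N}2^{-k}g_k$, where $g_k:E\to[0,1]$ has cozero set $E_k\setminus Z^k$. In both cases the points of $H$ have letter $q$, and the points having the first letter of $w'$ are dense in $E$. So $w'(y)\leq w'$ on $E$. If $y_k\in E_k$ has word $w^-$, then any cluster point of $(y_k)_{k\in N}$ lies in $H$ and has word $w'$. Finally, disjoint sets $N$ give disjoint sets $E$.
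\end{proof}

Call a non-empty set of words \textit{closed} if it is closed downwards under $\leq$, and put $W(\bar Z):=\{v\mid v\leq w(x)\text{ for some }x\in X\}$.

\begin{lemmaS}\label{L.A3}
The sets $W(\bar Z,Z)$, for $Z\in Z(X)$, are exactly the closed sets $W'$ of words on $[m+1]$ with $\pi W'=W(\bar Z)$.
\end{lemmaS}

\begin{proof}
The map $\pi$ is monotone, and every $v\leq\pi w'$ equals $\pi v'$ for some $v'\leq w'$ with $|v'|=|v|$. Hence $\pi W(\bar Z,Z)=W(\bar Z)$.

Conversely, let $W'$ be given. By repeated use of Lemma \ref{L.A2}, every $v\in W(\bar Z)$ equals $w(x)$ for infinitely many $x$. So there are distinct points $x_{w'}$ with $w(x_{w'})=\pi w'$, for $w'\in W'$. Applying Lemma \ref{L.A2} in disjoint neighbourhoods of these points gives pairwise disjoint clopen sets realizing the members of $W'$, and this defines $Z$ on their union.

By Lemma \ref{L.A1} (i), the rest of $X$ is a finite disjoint union of clopen sets $E$, each having some $v\in W(\bar Z)$ with $w(y)\leq v$ on $E$. Choose $v'\in W'$ with $\pi v'=v$ and $|v'|=|v|$. If no letter of $v'$ contains $m+1$, put $Z\cap E:=\varnothing$. Otherwise let $q$ be the first letter which does, and put $Z\cap E:=E\cap\bigcap_{i\in q\cap[m]}Z_i$. Then $w'(y)\leq v'$ on $E$. Altogether $W(\bar Z,Z)=W'$.
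\end{proof}

\begin{theoremS}\label{T.bd}
The lattices $Z(X)$, for $X$ compact, basically disconnected and without isolated points, all have the same decidable theory.
\end{theoremS}

\begin{proof}
For each lattice formula $\psi(\zeta_1,\dots,\zeta_m)$ one computes a finite set $\mathcal{W}_\psi$ of closed sets of words, independent of $X$, such that $Z(X)\models\psi(\bar Z)$ if and only if $W(\bar Z)\in\mathcal{W}_\psi$. The truth of an atomic formula depends only on which $U_p$ are non-empty, that is, on the letters occurring in $W(\bar Z)$. Connectives are immediate, and by Lemma \ref{L.A3} one may take $\mathcal{W}_{\exists\zeta_{m+1}\psi}:=\{\pi W'\mid W'\in\mathcal{W}_\psi\}$. For $m=0$ there is only one closed set of words, so every sentence is decided.
\end{proof}

\begin{thebibliography}{HLMW94}

\bibitem[Che80]{Che80} G. Cherlin. Rings of continuous functions: decision problems. In: \textit{Model Theory of Algebra and Arithmetic}, Lecture Notes in Math. 834, Springer, 1980, 44--91.

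\bibitem[CD83]{CD83} G. Cherlin and M. A. Dickmann. Real closed rings II. Model theory. \textit{Ann. Pure Appl. Logic} 25 (1983), 213--231.

\bibitem[DT20]{DT20} L. Darni\`ere and M. Tressl. Defining integer valued functions in rings of continuous definable functions over a topological field. \textit{J. Math. Log.} 20 (2020). arXiv:1810.12562.

\bibitem[DK84]{DK84} H. Delfs and M. Knebusch. Separation, retractions and homotopy extension in semialgebraic spaces. \textit{Pacific J. Math.} 114 (1984), 47--71.

\bibitem[vdD98]{vdD98} L. van den Dries. \textit{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[FV59]{FV59} S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. \textit{Fund. Math.} 47 (1959), 57--103.

\bibitem[GJ60]{GJ60} L. Gillman and M. Jerison. \textit{Rings of Continuous Functions}. Van Nostrand, 1960.

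\bibitem[Gui26]{Gui26} J. I. Guier. Projectable reduced $f$-rings admitting elimination of quantifiers. arXiv:2605.24778, 2026.

\bibitem[Gur66]{Gur66} Yu. Gurevich. The word problem for certain classes of semigroups (Russian). \textit{Algebra i Logika} 5 (1966), no. 5, 25--35.

\bibitem[GL84]{GL84} Yu. Gurevich and H. R. Lewis. The word problem for cancellation semigroups with zero. \textit{J. Symbolic Logic} 49 (1984), 184--191.

\bibitem[HLMW94]{HLMW94} M. Henriksen, S. Larson, J. Martinez and R. G. Woods. Lattice-ordered algebras that are subdirect products of valuation domains. \textit{Trans. Amer. Math. Soc.} 345 (1994), 195--221.

\bibitem[HW92]{HW92} M. Henriksen and R. Wilson. When is $C(X)/P$ a valuation ring for every prime ideal $P$? \textit{Topology Appl.} 44 (1992), 175--180.

\bibitem[L\"au68]{Lau68} H. L\"auchli. A decision procedure for the weak second order theory of linear order. In: \textit{Contributions to Mathematical Logic}, North-Holland, 1968, 189--197.

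\bibitem[Pal24]{Pal24} R. Palomino Piepenborn. Model theory of local real closed SV-rings of finite rank. arXiv:2409.20295, 2024.

\bibitem[PSW26]{PSW26} R. Palomino Piepenborn and J. Stokes-Waters. Convexity relations and the patching condition in lattice-ordered Abelian groups. arXiv:2612.30679, 2026.

\bibitem[PS02]{PS02} A. Prestel and N. Schwartz. Model theory of real closed rings. In: \textit{Valuation Theory and its Applications I}, Fields Inst. Commun. 32, Amer. Math. Soc., 2002, 261--290.

\bibitem[Rab69]{Rab69} M. O. Rabin. Decidability of second-order theories and automata on infinite trees. \textit{Trans. Amer. Math. Soc.} 141 (1969), 1--35.

\bibitem[Sch89]{Sch89} N. Schwartz. The basic theory of real closed spaces. \textit{Mem. Amer. Math. Soc.} 77 (1989), no. 397.

\bibitem[Sch10]{Sch10} N. Schwartz. SV-rings and SV-porings. \textit{Ann. Fac. Sci. Toulouse Math.} (6) 19 (2010), no. S1, 159--202.

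\bibitem[SM99]{SM99} N. Schwartz and J. J. Madden. \textit{Semi-algebraic Function Rings and Reflectors of Partially Ordered Rings}. Lecture Notes in Math. 1712, Springer, 1999.

\bibitem[SW87]{SW87} F. Shen and V. Weispfenning. Continuous functions: $\ell$-groups and decision problems. Preprint, 1987.

\bibitem[Sim15]{Sim15} P. Simon. \textit{A Guide to NIP Theories}. Cambridge University Press, 2015.

\bibitem[Tre07]{Tre07} M. Tressl. Super real closed rings. \textit{Fund. Math.} 194 (2007), 121--177.

\bibitem[Tre16]{Tre16} M. Tressl. Interpreting formulas of divisible lattice ordered abelian groups. arXiv:1609.07522, 2016.

\end{thebibliography}

\end{document}
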